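\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\caB}{\mathcal{B}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\SH}{\mathsf{SH}}
\newcommand{\Ho}{\mathsf{Ho}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\PMGL}{\mathsf{PMGL}}
\newcommand{\MZ}{\mathsf{M}\mathbf{Z}}
\newcommand{\ztr}{\mathbf{Z}_{\mathit{tr}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
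\newtheorem{remark}[theorem]{Remark}

\title{Motivic periodizations from units and transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Spitzweck's theorem that the cellular modules over a
strongly periodizable motivic $E_\infty$-ring spectrum are the modules over a
graded $E_\infty$-ring, and that this applies to $\MGL$ and to integral Tate
motives. In both cases periodizability comes down to one explicit
$\bA^1$-homotopy. For motives the periodization is built from the multiplication
of monic polynomials. This works over the integers and uses no moving lemma,
resolution of singularities or cancellation theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kriz and May \cite{km} proposed to describe integral Tate motives as modules over
a graded $E_\infty$-algebra. Spitzweck \cite{per} obtained such a description for
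Voevodsky's motives. He calls an $E_\infty$-algebra $E$ strongly periodizable if
the graded ring $\bigoplus_n \Sigma^{2n,n}E$ refines to a graded
$E_\infty$-algebra under $E$. His representation theorem \cite[Theorem 4.3]{per}
identifies the cellular modules over such an $E$, as a tensor triangulated
category, with the modules over a graded $E_\infty$-algebra in spectra or in
complexes. He then shows that $\MGL$, and the unit in motives over a field of
characteristic $0$, are strongly periodizable \cite[Theorems 6.1 and 6.7]{per}.
We reprove these three statements in theorems (\ref{rep}), (\ref{mgl}) and
(\ref{mot}). The last one is obtained over every Noetherian base of finite
dimension.

Most of the work in \cite{per} lies in the two examples. It involves an analysis
of shifts of symmetric spectra and their products, semistability, the cycle theory
of Friedlander and Voevodsky \cite{fv}, and a localization of $E_\infty$-algebras.
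Other approaches have appeared since. Bachmann and Hoyois periodize $\MGL$ after
developing motivic Thom spectra and identifying $\MGL$ with the Thom spectrum over
the rank zero part of $K$-theory \cite[Theorems 16.13 and 16.19]{bh}, see also
\cite[\S 6]{bachmann}. Motivic cohomology over Dedekind domains is periodized in
\cite[\S 8]{dedekind}, by a construction which relies on the Bloch--Kato
conjecture. Over a field one can also argue that the Picard space of motives is
$1$-truncated, so that the only obstruction is the symmetry of
$\Z(1)[2]^{\otimes 2}$ (compare \cite[\S 1.2]{bachmann}). There the difficulty
lies in Voevodsky's cancellation theorem \cite{cancel}.

We use none of these tools. Our starting point is that a graded algebra is a
periodization of its degree zero part as soon as one class $t$ of degree one is a
unit. For $\MGL$ we write down $t$ and its inverse, and deform their product to $1$
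by moving one vector along a line. For motives we view $\bA^n$ as the space of monic
polynomials of degree $n$. Their multiplication is strictly commutative, finite and
flat. Its transposes therefore make the motives of $\bA^n/(\bA^n\setminus 0)$ into
a strictly cocommutative graded coalgebra. A linear homotopy of polynomials shows
that the comultiplications are invertible, and this yields the periodization.

The class $t$ also shortens the proof of the representation theorem. It shows that
a periodization of $E$ has the same modules as $E$, which is a derived form of
Dade's theorem on strongly graded rings \cite{dade}. The comparison then consists of
two extensions of scalars, so no compatibility with tensor products is left to
check. The remaining step is the usual argument of Morita theory \cite{ss},
\cite[\S 5.3]{mnn}, for which we claim no novelty. Heine \cite{heine} has proved
more general $\infty$-categorical representation theorems by means of Day
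convolution.

Several other ingredients are borrowed. The graded spectrum $\PMGL$ is that of
\cite{per}. Our pair of inverse classes in it is the motivic analogue of a pair used
by Schwede for periodic bordism \cite[\S 6.1]{global}. Periodizations are described
through an invertible class in \cite[\S 3]{bem}, and through maps from $\Z$ to a
Picard space in \cite[Lemma 6.24]{bachmann}. Interpolating between monic polynomials
with the same constant term is familiar from the computation of $\Z(1)$
\cite[Lecture 4]{mvw}. We have not found the coalgebra of section \ref{poly} in the
literature.

The text is arranged as follows. Sections \ref{prelim} and \ref{conv} fix the
setting. Section \ref{alg} contains the criterion for periodizability and the
representation theorem. Section \ref{poly} treats monic polynomials, and section
\ref{examples} gives the two examples and their consequences.

\section{Preliminaries} \label{prelim}

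Let $\caB$ stand for spectra or for complexes of abelian groups. We fix a symmetric
monoidal left adjoint $l\colon\caB\to\caC$ with right adjoint $r$, and an object
$K\in\caC$ which is $\otimes$-invertible in $\Ho\caC$. This can be read in two ways.

In the \emph{model setting}, which is that of \cite[\S 4]{per}, $l$ is a left
Quillen functor between symmetric monoidal model categories. Algebras are algebras
over the linear isometries operad, and they are replaced cofibrantly before modules
are formed. In the \emph{$\infty$-setting}, $\caC$ is a presentably symmetric
monoidal stable $\infty$-category and algebras are commutative algebras.

We need only the basic formalism of modules, for which see \cite[\S 9]{thesis} and
\cite[\S 4.5]{ha} respectively.
\begin{itemize}
\item The derived category $\D(R)$ of an algebra $R$ is tensor triangulated and has
sums. The forgetful functor is conservative, preserves sums, and is right adjoint
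to the tensor functor $R\otimes-$.
\item A symmetric monoidal left adjoint $j$ and an algebra map $jR\to R'$ induce a
tensor triangulated functor $\D(R)\to\D(R')$, $M\mapsto R'\otimes_{jR}jM$. On
underlying objects its right adjoint is the derived right adjoint of $j$. In the
model setting this adjunction is derived from a symmetric monoidal Quillen
adjunction.
\end{itemize}

The representation theorem is proved in both settings at once, and $\MGL$ is treated
in the model setting. Motives are treated in the $\infty$-setting, where our result
is unconditional. The corresponding statements of \cite{per} are made under
``categorical assumptions'' which include the agreement of the two settings, so they
follow from ours.

\section{Conventions} \label{conv}

We write $\caC^\Z$ for graded objects, with
$(X\otimes Y)_n=\bigoplus_{p+q=n}X_p\otimes Y_q$ and no signs in the symmetry. The
functor $i\colon\caC\to\caC^\Z$ places an object in degree $0$, and
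$X(n)_k=X_{k-n}$. Functors are applied to graded objects degreewise. In section
\ref{alg} all tensor products are derived. Base schemes are separated, Noetherian
and of finite Krull dimension.

For an algebra $E$ in $\caC$ we put $L=E\otimes K\in\D(E)$. The category
$\D(E)_\caT$ of \emph{cellular} modules is the localizing subcategory of $\D(E)$
generated by the powers $L^n$, $n\in\Z$.

\section{Periodizations and their modules} \label{alg}

The powers $L^n$, with the canonical isomorphisms $L^m\otimes_EL^n\cong L^{m+n}$,
form a monoid $P(E)$ in $\D(E)^\Z$.

\begin{definition}[{\cite[Definition 4.1]{per}}]
A \emph{strong periodization} of $E$ is a map of graded algebras $i(E)\to P$ such
that $P\cong P(E)$ as unital monoids in $\D(E)^\Z$. If one exists, $E$ is
\emph{strongly periodizable}.
\end{definition}

In \cite{per} the symmetry of $L\otimes_EL$ is also required to be the identity.
This is automatic, since $P$ is commutative and $P_1\otimes_EP_1\to P_2$ is
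invertible.

\begin{lemma} \label{unit}
Let $g\colon i(E)\to P$ be a map of graded algebras such that $g_0$ is an
equivalence.
\begin{enumerate}
\item The map $g$ is a strong periodization if and only if there is a map
$t\colon K\to P_1$ in $\Ho\caC$ such that multiplication by $t$ is an isomorphism
$K\otimes P_n\to P_{n+1}$ for all $n\in\Z$.
\item A map $t$ has this property if there is a map $u\colon K'\to P_{-1}$ such that
the product $tu\colon K\otimes K'\to P_0$ is an isomorphism $K\otimes K'\cong\unit$
followed by the unit of $P_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We work in $\D(E)$ and view $t$ as a map $L\to P_1$. The monoid $P(E)$ has the
stated property for the identity of $L$, which we also call $t$. This proves
necessity.

Conversely, put $\varphi_0=g_0$. Since $L\otimes_E-$ is an equivalence, ascending
and descending induction give unique isomorphisms $\varphi_n\colon L^n\to P_n$ which
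commute with left multiplication by $t$. Consider the identity
\[
\varphi_{m+n}(xy)=\varphi_m(x)\varphi_n(y)
\]
of maps $L^m\otimes_EL^n\to P_{m+n}$. It holds for $m=0$ by unitality. By
associativity, multiplying it on the left by $t$ gives the identity for $m+1$, with
$tx$ in place of $x$. Multiplication by $t$ is invertible, so the identities for $m$
and $m+1$ are equivalent. Hence all of them hold.

(2) The composites
\[
K\otimes K'\otimes P_{n+1}\to K\otimes P_n\to P_{n+1},\qquad
K'\otimes K\otimes P_n\to K'\otimes P_{n+1}\to P_n
\]
are the multiplications by $tu$ and $ut$. Both are isomorphisms, the second because
$P$ is commutative. As $K'$ is invertible, $K\otimes P_n\to P_{n+1}$ has a right and
a left inverse.
\end{proof}

Let now $g\colon i(E)\to P$ be a strong periodization and let $A=r(P)$, an algebra
in $\caB^\Z$. In the model setting we take $E$ cofibrant, $g$ a cofibration and $P$
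fibrant, and replace $A$ cofibrantly. The algebra maps $l(A)\to P\leftarrow i(E)$
induce tensor triangulated functors
\[
\D(A)\xrightarrow{\ \alpha\ }\D(P)\xleftarrow{\ \beta\ }\D(E).
\]
On underlying objects the right adjoint $\rho$ of $\alpha$ is given by $r$, and the
right adjoint $v$ of $\beta$ by $M\mapsto M_0$.

\begin{theorem} \label{rep}
The functor $\beta$ is an equivalence with inverse $v$. If $E$ is compact in
$\D(E)_\caT$, for instance if $\unit$ is compact in $\Ho\caC$, then $v\alpha$ is an
equivalence of tensor triangulated categories
\[
\D(r(P))\simeq\D(E)_\caT .
\]
In the model setting $\alpha$ and $\beta$ are derived from symmetric monoidal left
Quillen functors.
\end{theorem}

\begin{proof}
By lemma (\ref{unit}) the $P$-linear extension $i(K)(1)\otimes P\to P$ of $t$ is an
isomorphism. Tensoring it over $P$ with a module $M$ gives
$K\otimes M_{n-1}\cong M_n$ for all $n$. Thus $M_0=0$ implies $M=0$, so $v$ is
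conservative. The unit $X\to v\beta X=P_0\otimes_EX$ is an isomorphism because $g_0$
is. By a triangle identity $v$ sends the counit to an isomorphism, so the counit is
one too. Hence $\beta$ is an equivalence.

We have $vP(n)=P_{-n}\cong L^{-n}$. So $\beta$ identifies $\D(E)_\caT$ with the
localizing subcategory $\D(P)_\caT$ generated by the $P(n)$. The $P(n)$ are compact
in this subcategory, since $P=\beta E$ is. The $A(n)$ are compact generators of
$\D(A)$ and $\alpha A(n)=P(n)$. Therefore $\alpha$ takes values in $\D(P)_\caT$, and
the formula
\[
\Hom_{\D(A)}(A(n)[k],\rho M)=\Hom_{\D(P)}(P(n)[k],M)
\]
shows that $\rho$ preserves sums of objects of $\D(P)_\caT$. It follows that the
objects $X$ for which the unit $X\to\rho\alpha X$ is invertible form a localizing
subcategory of $\D(A)$. For $X=A(n)$ the unit is the map $A(n)\to r(P)(n)$, which is
invertible by the definition of $A$. So $\alpha$ is fully faithful. Its essential
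image is then localizing and contains the $P(n)$, hence equals $\D(P)_\caT$. The last
assertion holds by construction.
\end{proof}

\begin{remark}
The functor $v\alpha$ is the one considered in \cite[Theorem 4.3]{per}. Compactness
is not listed in that statement, but its proof uses it when reducing to generators.
Nothing is lost by assuming it: any tensor equivalence $\D(A)\simeq\D(E)_\caT$ sends
the compact object $A$ to $E$. So theorem (\ref{rep}) covers every case in which the
conclusion is true. The hypothesis does fail for $E=K=\unit$ in $p$-complete
complexes.
\end{remark}

\begin{proposition} \label{transport}
Strong periodizations are preserved by extension of scalars along an algebra map
$E\to E'$. In the $\infty$-setting they are also preserved by a symmetric monoidal
left adjoint $j^*\colon\caC\to\caC'$ and by its right adjoint $j_*$, where $\caC'$
is equipped with $j^*K$.
\end{proposition}

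\begin{proof}
Tensor functors preserve the criterion of lemma (\ref{unit})(1). For $j_*$ take the
adjoint $K\to j_*P_1$ of $t$. Multiplication by it is the composite
$K\otimes j_*P_n\to j_*(j^*K\otimes P_n)\cong j_*P_{n+1}$, whose first map is an
isomorphism because $K$ is invertible.
\end{proof}

\begin{proposition} \label{complete}
In the $\infty$-setting, suppose there is a symmetric monoidal functor from the
discrete category $(\N,+)$ to $\caC$ which sends $1$ to $K$. Then $\unit$ is
strongly periodizable.
\end{proposition}

\begin{proof}
The functor is a map of $E_\infty$-spaces from $\N$ to the space $\Pic(\caC)$ of
invertible objects. The target is grouplike, so the map extends to the group
completion $\Omega B\N\simeq\Z$. Algebras in $\caC^\Z$ are the same as lax symmetric
monoidal functors $\Z\to\caC$ \cite[Example 2.2.6.9]{ha}. We thus get an algebra $P$
with $P_0\simeq\unit$ and $P_1\simeq K$ all of whose multiplications
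$P_m\otimes P_n\to P_{m+n}$ are invertible. Now apply lemma (\ref{unit})(1).
\end{proof}

\section{Monic polynomials and transfers} \label{poly}

In this section the base is the spectrum of a field or of $\Z$. For a smooth scheme
$X$ let $\ztr(X)$ be the Nisnevich sheaf with transfers which it represents. We use
two foundational facts, see \cite[\S\S 9--11]{cd} or, over a field, \cite{mvw}.
\begin{enumerate}
\item[(a)] A closed subscheme of $X\times Y$ which is finite and flat over $X$
defines, through its cycle, a finite correspondence from $X$ to $Y$. This is
compatible with pullback in $X$. In particular a finite flat map $\mu\colon Y\to X$
has a transpose $\mu^\vee\colon\ztr(X)\to\ztr(Y)$. Transposition respects composition
and products, and sends an isomorphism to its inverse.
\item[(b)] The derived tensor product of $\ztr(X)$ and $\ztr(Y)$ is
$\ztr(X\times Y)$. For open subschemes $U,U'\subset X$ the sequence of sheaves
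\[
0\to\ztr(U\cap U')\to\ztr(U)\oplus\ztr(U')\to\ztr(U\cup U')\to0
\]
is exact.
\end{enumerate}

For $Z\subset X$ closed put $M_Z(X)=\ztr(X)/\ztr(X\setminus Z)$. Applying (b) to
$(X\setminus Z)\times Y$ and $X\times(Y\setminus W)$ gives
\[
M_Z(X)\otimes^{\mathbf L}M_W(Y)\cong M_{Z\times W}(X\times Y).
\]
So these objects span a full symmetric monoidal subcategory $\caH$ of the derived
$\infty$-category of sheaves with transfers. There are no negative Ext groups between
sheaves, so $\caH$ is an ordinary category. Its associativity and symmetry constraints
are induced by those of schemes, since the maps $\ztr(X)\to M_Z(X)$ are epimorphisms.

Let $V_n\cong\bA^n$ be the scheme of monic polynomials of degree $n$ in a variable
$x$, with origin $x^n$. We identify $x+a\in V_1$ with $a\in\bA^1$. Let
\[
\mu_{m,n}\colon V_m\times V_n\to V_{m+n}
\]
be the multiplication. It is finite and flat. Indeed, $\mu_{n-1,1}$ identifies its
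source with the scheme of pairs $(f,a)$ such that $f(-a)=0$, which is finite free of
rank $n$ over $V_n$. By iteration $V_1^n\to V_n$ is finite and faithfully flat. Hence
in $V_1^{m+n}\to V_m\times V_n\to V_{m+n}$ the first map and the composite are finite
and faithfully flat, and so is the second map.

Put $C_n=M_{\{x^n\}}(V_n)$. Since $\mu_{m,n}$ preserves the origins, its transpose
restricts to a correspondence between their complements. It therefore induces a map
\[
\delta_{m,n}\colon C_{m+n}\to C_m\otimes C_n .
\]
Multiplication of polynomials is associative, commutative and unital. By (a) the
$\delta_{m,n}$ are coassociative, cocommutative and counital, with $C_0=\Z$. In other
words, $n\mapsto C_n$ is an oplax symmetric monoidal functor of ordinary categories
$C\colon\N\to\caH$.

\begin{lemma} \label{delta}
Every $\delta_{m,n}$ is an $\bA^1$-weak equivalence.
\end{lemma}

\begin{proof}
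Coassociativity gives
\[
(\id\otimes\delta_{n-1,1})\circ\delta_{m,n}
=(\delta_{m,n-1}\otimes\id)\circ\delta_{m+n-1,1},
\]
so by induction on $n$ it suffices to treat the maps $\delta_{n-1,1}$, $n\ge1$.

Write $f\in V_n$ as $f=xq+c$ with $q\in V_{n-1}$ and $c=f(0)$. For $s\in\bA^1$ put
\[
h_s=sf+(1-s)(x+c)(x+1)^{n-1}.
\]
This polynomial is monic of degree $n$ and has constant term $c$. Let
$\Gamma\subset(\bA^1\times V_n)\times(V_{n-1}\times V_1)$ be the closed subscheme of
those $(s,f,g,a)$ for which
\[
h_s(-a)=0,\qquad g=\text{the quotient in the division of $f$ by $x+sa$}.
\]
It is finite free of rank $n$ over $\bA^1\times V_n$. Suppose that $(g,a)$ is the
origin at some point of $\Gamma$. Then $c=h_s(0)=0$ and $q=g=x^{n-1}$, so $f$ is the
origin. Hence $\Gamma$ induces a homotopy
\[
\ztr(\bA^1)\otimes C_n\to C_{n-1}\otimes C_1 .
\]

At $s=1$ the equations say that $f=g\cdot(x+a)$, so we obtain $\delta_{n-1,1}$. At
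$s=0$ they say that $g=q$ and $(c-a)(1-a)^{n-1}=0$, so we obtain the correspondence
\[
[f\mapsto(q,c)]+(n-1)\,[f\mapsto(q,1)].
\]
The second morphism misses the origin and induces zero. The first is an isomorphism
of schemes $V_n\cong V_{n-1}\times V_1$ preserving the origins. Thus $\delta_{n-1,1}$
is $\bA^1$-homotopic to an isomorphism.
\end{proof}

\section{Examples} \label{examples}

\subsection{Motivic cobordism}

Let $S$ be a base scheme and $T=\bA^1/(\bA^1\setminus0)$. As in \cite[\S 6.1]{per},
$\caB$ is the category of symmetric spectra, $\caC$ is the category of symmetric
$T$-spectra in motivic symmetric $S^1$-spectra over $S$, and $K$ is the image of $T$.
We regard pointed motivic spaces as $S^1$-spectra through the suspension spectrum
functor, which is symmetric monoidal. The unit of $\Ho\caC=\SH(S)$ is compact, see
\cite[\S 9]{di} and \cite[\S 2]{hoyois}.

We recall the graded spectrum $P=\PMGL$. Let $\mathcal O^{n\times m}$ be the trivial
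bundle with basis $e_{jk}$, where $1\le j\le n$ and $1\le k\le m$, and let $\Sigma_n$
act on the first index. In degree $d$ and level $n$, the space $P_{d,n}$ is the
colimit over $m$ of the Thom spaces of the tautological bundles on the Grassmannians
of $(n+d)$-planes in $\mathcal O^{n\times m}$. An empty Grassmannian contributes the
base point. Direct sum gives maps
\[
P_{d,n}\wedge P_{d',n'}\to P_{d+d',n+n'}
\]
which make $P$ a commutative monoid in graded symmetric sequences.

A frame $w_1,\dots,w_k$ of a subbundle of $\mathcal O^{n\times m}$ over a smooth
$S$-scheme $U$ determines a map
\[
\langle w_1,\dots,w_k\rangle_n\colon U_+\wedge T^k\to P_{k-n,n},
\]
and these maps multiply by direct sum of frames. The sphere spectrum is the free
commutative monoid in symmetric sequences on $T$ in level $1$. So
$\langle e_{11}\rangle_1\colon T\to P_{0,1}$ makes $P$ a strictly commutative monoid,
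and in particular an algebra, in $\caC^\Z$. In level $2$ its unit is
$\langle e_{11},e_{21}\rangle_2$. The ring spectrum $P_0$ is the model of $\MGL$
from \cite[\S 2.1]{ppr}.

\begin{theorem} \label{mgl}
The inclusion $i(\MGL)\to\PMGL$ is a strong periodization.
\end{theorem}

\begin{proof}
Let $F_n$ be left adjoint to evaluation in level $n$. Recall that
$F_nX\wedge F_{n'}X'=F_{n+n'}(X\wedge X')$ and that the canonical map
$F_n(T^n)\to\unit$ is a stable equivalence \cite[\S\S 7, 8]{hovey}. In particular
$F_1(T^2)\simeq K$. The frame $(e_{11},e_{12})$ and the empty frame, both in level
$1$, define maps
\[
t\colon F_1(T^2)\to P_1,\qquad u\colon F_1(S^0)\to P_{-1}.
\]
Their sources are cofibrant, so their product in $\Ho\caC$ is the map
$F_2(T^2)\to P_0$ adjoint to $\langle e_{11},e_{12}\rangle_2$. Now
\[
\langle e_{11},\,(1-s)e_{12}+se_{21}\rangle_2\colon\bA^1_+\wedge T^2\to P_{0,2}
\]
is a homotopy from the latter to $\langle e_{11},e_{21}\rangle_2$. Therefore $tu$ is
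the equivalence $F_2(T^2)\to\unit$ followed by the unit of $P_0$, and lemma
(\ref{unit}) applies.
\end{proof}

\begin{corollary}
Let $E$ be $\MGL$ or any algebra under $\MGL$. Then $\D(E)_\caT\simeq\D(A)$ as tensor
triangulated categories, for a graded $E_\infty$-ring spectrum $A$.
\end{corollary}

\begin{proof}
Combine theorem (\ref{mgl}), proposition (\ref{transport}) and theorem (\ref{rep}).
\end{proof}

\subsection{Motivic cohomology}

Now $\caB$ stands for complexes of abelian groups and $\caC=\DM(S)$ is the
$\infty$-category of motives over a base scheme $S$. It is obtained from complexes of
Nisnevich sheaves with transfers by $\bA^1$-localization and inversion of
$K=\ztr(\PP^1,\infty)=\Z(1)[2]$. Its unit is compact, and pullback along a map of base
schemes is a symmetric monoidal left adjoint which preserves $K$ \cite[\S 11.1]{cd}.
The category of Tate motives is $\DM(S)_\caT=\D(\unit)_\caT$.

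\begin{theorem} \label{mot}
For every base scheme $S$ the unit of $\DM(S)$ is strongly periodizable.
\end{theorem}

\begin{proof}
Suppose first that $S$ is the spectrum of a field or of $\Z$. Compose the oplax
symmetric monoidal functor $C\colon\N\to\caH$ of section \ref{poly} with the
symmetric monoidal functor $\caH\to\DM(S)$. By lemma (\ref{delta}) the structure maps
of the composite are invertible, so it is symmetric monoidal. It sends $1$ to
\[
M_{\{0\}}(\bA^1)\cong M_{\{0\}}(\PP^1)\simeq K,
\]
by (b) and because $\PP^1\setminus0$ contracts to $\infty$. Proposition
(\ref{complete}) gives the claim. For general $S$ pull back from $\Z$, using
proposition (\ref{transport}).
\end{proof}

\begin{corollary}
For every base scheme $S$ we have $\DM(S)_\caT\simeq\D(A)$ as tensor triangulated
categories, for an $E_\infty$-algebra $A$ in graded complexes of abelian groups.
\end{corollary}

\begin{proof}
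Combine theorems (\ref{mot}) and (\ref{rep}).
\end{proof}

Let $\gamma_*$ be right adjoint to the symmetric monoidal functor $\SH(S)\to\DM(S)$
which adds transfers. Voevodsky's motivic Eilenberg--MacLane spectrum is the algebra
$\MZ=\gamma_*\unit$.

\begin{corollary}
The algebra $\MZ$ is strongly periodizable, and $\D(\MZ)_\caT\simeq\D(A)$ as tensor
triangulated categories, for a graded $E_\infty$-ring spectrum $A$.
\end{corollary}

\begin{proof}
Apply proposition (\ref{transport}) for $\gamma_*$ to theorem (\ref{mot}), and then
use theorem (\ref{rep}).
\end{proof}

\begin{remark}
In \cite[Corollary 6.3]{per} the base is a perfect field, and $\MZ$ gets its algebra
structure from the zero slice $s_0\MGL$. The two structures agree. By the results on
slices quoted there, both algebras are the localization of the sphere for the
symmetric monoidal localization $s_0$ of effective spectra.
\end{remark}

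\begin{thebibliography}{99}

\bibitem{bachmann} T.~Bachmann, \emph{Motivic stable homotopy theory is strictly
commutative at the characteristic}, arXiv:2111.02320.

\bibitem{bem} T.~Bachmann, E.~Elmanto and M.~Morrow, \emph{$\bA^1$-invariant motivic
cohomology of schemes}, arXiv:2508.09915.

\bibitem{bh} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory},
Ast\'erisque 425 (2021).

\bibitem{cd} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed
motives}, Springer Monographs in Mathematics, 2019.

\bibitem{dade} E.~C.~Dade, \emph{Group-graded rings and modules}, Math. Z. 174 (1980).

\bibitem{di} D.~Dugger and D.~C.~Isaksen, \emph{Motivic cell structures}, Algebr.
Geom. Topol. 5 (2005).

\bibitem{fv} E.~M.~Friedlander and V.~Voevodsky, \emph{Bivariant cycle cohomology},
in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000.

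\bibitem{heine} H.~Heine, \emph{A topological model for cellular motivic spectra},
arXiv:1712.00521.

\bibitem{hovey} M.~Hovey, \emph{Spectra and symmetric spectra in general model
categories}, J. Pure Appl. Algebra 165 (2001).

\bibitem{hoyois} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology},
J. Reine Angew. Math. 702 (2015).

\bibitem{km} I.~Kriz and J.~P.~May, \emph{Operads, algebras, modules and motives},
Ast\'erisque 233 (1995).

\bibitem{ha} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem{mnn} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in
equivariant stable homotopy theory}, Adv. Math. 305 (2017).

\bibitem{mvw} C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic
cohomology}, Clay Mathematics Monographs 2, 2006.

\bibitem{ppr} I.~Panin, K.~Pimenov and O.~R\"ondigs, \emph{A universality theorem for
Voevodsky's algebraic cobordism spectrum}, Homology Homotopy Appl. 10 (2008).

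\bibitem{global} S.~Schwede, \emph{Global homotopy theory}, Cambridge University
Press, 2018.

\bibitem{ss} S.~Schwede and B.~Shipley, \emph{Stable model categories are categories
of modules}, Topology 42 (2003).

\bibitem{thesis} M.~Spitzweck, \emph{Operads, algebras and modules in model
categories and motives}, thesis, Universit\"at Bonn, 2001.

\bibitem{per} M.~Spitzweck, \emph{Periodizable motivic ring spectra},
arXiv:0907.1510.

\bibitem{dedekind} M.~Spitzweck, \emph{A commutative $\PP^1$-spectrum representing
motivic cohomology over Dedekind domains}, arXiv:1207.4078.

\bibitem{cancel} V.~Voevodsky, \emph{Cancellation theorem}, Doc. Math., Extra Volume
Suslin (2010).

\end{thebibliography}

\end{document}
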